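# Optimal rates for dynamical spectral estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slow eigenvalues and eigenfunctions of a reversible Markov process are commonly estimated from a trajectory by means of a fixed, imperfect basis. The standard method, VAC, is biased at short lag times and noisy at long lag times. Here we determine the best accuracy that any method can reach. With $N$ observations, the minimax error has order $N^{-\theta/2}$ for an explicit harmonic measure $\theta$. For finely sampled data, $\theta$ tends to $\frac2\pi\arccos(\sigma/\sigma_*)$, where $\sigma$ is the target relaxation rate and $\sigma_*$ is the edge of the fast spectrum. We also identify the optimal error for each individual correlation function, up to logarithmic factors, and attain it with one estimator that requires no lag time selection. For compact transition operators, this estimator has error $N^{-1/2+o(1)}$. In contrast, VAC eigenvalues can have error of order $1/\log N$ under every choice of lag time.

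## 1. Introduction

Simulations of molecules and other complex systems are often aimed at a few slow processes. For reversible Markov dynamics, these processes are described by the leading eigenvalues and eigenfunctions of the transition operator. The variational approach to conformational dynamics (VAC) [2] estimates them from the time correlations of a set of basis functions at one lag time. Markov state models are a special case.

In applications, the span of the basis does not contain the eigenfunctions. Webber, Thiede, Dow, Dinner, and Weare [1] analyzed the consequences. They showed that long lag times reduce the approximation error but amplify the estimation error exponentially. They also asked for a rigorous link between implied timescales and the approximation error. The conflict between short and long lag times remains a central difficulty in the field [3, 4]. Behind it lies a question that does not refer to any algorithm: *given an imperfect basis and a finite trajectory, how accurately can the slow spectrum be determined?*

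We answer this question in three steps.

1. We find the exact minimax rate for an isolated eigenvalue and for the direction of the best approximation to its eigenfunction in the basis. For eigenvalues, the exponent cannot be improved even for finite-state chains whose full state is observed.
2. We find a quantity that gives the optimal error for each individual correlation function, up to logarithmic factors. One estimator attains it without knowledge of the spectrum. When the transition operator is compact, any basis that overlaps the slow eigenfunctions gives nearly the parametric rate.
3. We show that VAC eigenvalues can converge only logarithmically, whatever the lag time. We also prove a two-sided relation between implied timescales and the approximation error of the basis.

Several earlier analyses are related to ours. Djurdjevac, Sarich, and Schütte [5] bounded the bias of VAC eigenvalues. Kostic and coauthors [6] proved finite-sample spectral bounds for kernel methods, under conditions that tie the transition operator to the kernel space. Hsu and coauthors [7] estimated the spectral gap from trajectories long enough to visit every state. Multiple lag times are combined in integrated VAC [3] and in Toeplitz methods [8]. Observable operator models [9] remove the bias when the fast spectrum can be neglected. To our knowledge, the optimal rate for a fixed, imperfect basis has not been identified before.

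Our estimator is built from known ingredients. It is a block Krylov method of the type used for lattice correlation functions [10, 11] and in quantum subspace diagonalization [12]. Zhang, Wang, Xu, and Li [13] showed that a ridge term preserves the variational bound for a ground state in the presence of noise. Kirby [14] interpreted noisy Krylov matrices as exact matrices for a modified problem. Power laws of the kind we find are familiar from deterministic extrapolation of analytic functions [15, 16, 17]. Our contribution is the sharp statistical analysis, and in particular the lower bounds, which apply to all estimators.

Section 2 sets up the problem, Section 3 states the results, and Section 4 gives two examples. The proofs occupy Section 5, and Section 6 concludes.

## 2. Background

This section describes the data, the estimator, and the assumptions.

### 2.1. VAC with many lag times

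Let $X_0,X_1,\dots$ be a stationary Markov chain, reversible with respect to $\mu$, whose transition operator $P$ is nonnegative on $L^2(\mu)$. The main example is a continuous-time process recorded at intervals $\Delta$, where an eigenvalue $e^{-\sigma\Delta}$ corresponds to a relaxation rate $\sigma$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $|\cdot|$ for the Euclidean norm.

A *system* is such a chain together with a basis $\phi=(\phi_1,\dots,\phi_n)^T$. We take the $\phi_i$ to have mean zero, since the matrices computed below do not change when constants are added to them. Their span is $\Phi$, with orthogonal projection $\Pi_\Phi$. Unless stated otherwise, an *estimator* is any function of the data $Y_s=\phi(X_s)$, $0\le s<N$.

The correlation matrices and their estimates are
$$
C_{ij}(t)=\langle\phi_i,P^t\phi_j\rangle,\qquad
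\hat C(t)=\frac1{N-t}\sum_{s=0}^{N-t-1}\operatorname{sym}\big[(Y_s-\bar Y)(Y_{s+t}-\bar Y)^T\big],
$$
where $\bar Y$ is the sample mean and sym denotes the symmetric part. VAC at lag $t$ diagonalizes $\hat C(0)^{-1}\hat C(t)$.

A *filter* is a real power series $p(x)=\sum_t p_tx^t$. We set $\|p\|_2^2=\sum_t p_t^2$, which is the mean of $|p|^2$ on the unit circle. For polynomial filters, we set $C[p]=\sum_t p_tC(t)$ and $\hat C[p]=\sum_t p_t\hat C(t)$.

**Algorithm 2.1** (filters $p_0,\dots,p_{L-1}$, ridge parameter $\kappa>0$).

1. Form the block matrices $\hat H_0=(\hat C[p_lp_m])_{l,m}$ and $\hat H_1=(\hat C[xp_lp_m])_{l,m}$.
2. Solve $\hat H_1g_j=\hat\lambda_j(\hat H_0+\kappa I)g_j$, with $g_j^T(\hat H_0+\kappa I)g_j=1$. Label the eigenvalues from the top as $\hat\lambda_2\ge\hat\lambda_3\ge\cdots$.
3. Return $\hat\lambda_k$, the vector $\hat a_k$ formed by the first $n$ entries of $\hat H_0g_k$, and the function $\hat\gamma_k=\phi^T\hat C(0)^{-1}\hat a_k$.

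The index $1$ is reserved for the constant eigenfunction. If $\hat H_0+\kappa I$ or $\hat C(0)$ is not positive definite, the algorithm returns zeros.

### 2.2. Spectral theory

The correlation matrices involve only the restriction of $P$ to
$$
\mathcal V=\overline{\operatorname{span}}\{P^t\phi_i: t\ge0,\ 1\le i\le n\}.
$$
We call the spectrum of this restriction the *visible spectrum*. We fix a target index $k\ge2$.

**Assumption 2.2** ($\delta$-regularity).

1. $P$ has norm at most $1-\delta$ on mean-zero functions, $\mathrm E|\phi(X_0)|^4\le1/\delta$, and $C(0)\ge\delta I$.
2. The top of the visible spectrum consists of simple eigenvalues $\lambda_2>\dots>\lambda_k\ge2\delta$. Each is at distance at least $\delta$ from the rest of the visible spectrum.
3. The corresponding unit eigenfunctions $\eta_j\in\mathcal V$ have overlap vectors $a_j=(\langle\eta_j,\phi_i\rangle)_{i\le n}$ with $|a_j|\ge\delta$.

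The basis therefore has to overlap the eigenfunctions, but it need not approximate them well. Our targets are $\lambda_k$ and the best approximation to $\eta_k$ in the basis,
$$
\Pi_\Phi\eta_k=\phi^TC(0)^{-1}a_k .
$$
Errors in $a_k$ and $\Pi_\Phi\eta_k$ are always minimized over the sign of $\eta_k$.

The next definition is a quantitative form of the quasi-compactness assumption in [1].

**Definition 2.3.** For $0<b<\lambda<1$ and $r\ge k-1$, the class $\mathcal C(\lambda,b,r,\delta)$ consists of the $\delta$-regular systems with $\lambda_k\ge\lambda$ whose visible spectrum has at most $r$ points in $(b,1)$.

The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide constants depending only on $n,k,\delta$ and, where they occur, $\lambda,b,r$. The phrase "for large $N$" is uniform in the same sense.

### 2.3. Gaussian systems

Take an operator $0\le P\le1-\delta$ on a separable Hilbert space, and vectors $\phi_1,\dots,\phi_n$ in that space. Consider the Ornstein–Uhlenbeck chain
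$$
X_{s+1}=PX_s+(I-P^2)^{1/2}Z_s,
$$
where $X_0,Z_0,Z_1,\dots$ are independent standard (isonormal) Gaussians. Use the linear functionals given by the $\phi_i$ as a basis. We call this a *Gaussian system*.

Its data are Gaussian, with correlations $\langle\phi_i,P^t\phi_j\rangle$. Its transition operator acts as $P^{\otimes j}$ on the $j$th Wiener chaos [18, Ch. 4]. That operator is therefore nonnegative and has norm at most $1-\delta$ on mean-zero functions.

Every $\delta$-regular system thus has a Gaussian counterpart with the same correlations. Likewise, every positive semidefinite matrix-valued measure $\nu$ on $[0,1-\delta]$ gives a Gaussian system with $C(t)=\int x^t\,d\nu$, by taking $P$ to be multiplication by $x$ on $L^2(\nu)$.

## 3. Theoretical results

We first treat the worst case over a class of systems, then individual systems, and finally VAC itself.

### 3.1. The minimax rate

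For $0<b<\lambda<1$, define
$$
\theta(\lambda,b)=\frac{\mathcal I(\lambda)}{\mathcal I(1)},\qquad \mathcal I(x)=\int_b^x\frac{dy}{\sqrt{y(y-b)(1-by)}}. \tag{3.1}
$$
This is the harmonic measure of the unit circle, seen from $\lambda$, in the unit disk slit along $[0,b]$.

**Theorem 3.1** (Minimax rate). *Let $\mathcal C=\mathcal C(\lambda,b,r,\delta)$ and $\theta=\theta(\lambda,b)$. The following statements hold for large $N$.*

1. *There are filters and a ridge parameter such that, for every system in $\mathcal C$, Algorithm 2.1 satisfies*
$$
0\le\lambda_k-\hat\lambda_k\lesssim N^{-\theta/2},\qquad \sin\angle(\hat\gamma_k,\Pi_\Phi\eta_k)\lesssim N^{-\theta/2}
$$
*with probability at least $0.99$.*
2. *Suppose $\delta$ is small enough in terms of $n,k,\lambda,b$. Then every estimator of $\lambda_k$ has error $\gtrsim N^{-\theta/2}$ with probability at least $1/3$ on some system in $\mathcal C$. When $n\ge2$, the same is true of every estimator of the direction of $\Pi_\Phi\eta_k$.*

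*Proof.* See Sections 5.5 and 5.6. ∎

The level $0.99$ can be replaced by any number below one. To interpret the exponent, write $\lambda=e^{-\sigma\Delta}$ and $b=e^{-\sigma_*\Delta}$. Substituting $y=e^{-s\Delta}$ turns the integrand in (3.1) into a multiple of $(\cosh\sigma_*\Delta-\cosh s\Delta)^{-1/2}ds$. Therefore
$$
\theta\to\frac2\pi\arccos\frac{\sigma}{\sigma_*}\qquad\text{as }\Delta\to0. \tag{3.2}
$$

The lower bound in Theorem 3.1 uses Gaussian systems and estimators that see only the basis. One might hope to do better for Markov state models, or by training a nonlinear model on the full state. The next theorem shows that no better exponent is possible without further assumptions.

**Theorem 3.2** (Fully observed finite chains). *Fix $\Delta>0$, $0<b<\lambda<1$, and $\theta'>\theta(\lambda,b)$. There is $\delta>0$ such that, for all sufficiently large $N$, some family of reversible continuous-time chains on a common finite state space has the following properties.*

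1. *Each transition operator at time $\Delta$ has $\lambda_2\ge\lambda$, and all its later eigenvalues are at most $b$.*
2. *With the centered indicator of one fixed state as the basis, each chain is $\delta$-regular for $k=2$.*
3. *Every estimator of $\lambda_2$ based on the full states $X_0,\dots,X_{N-1}$ has error at least $N^{-\theta'/2}$ with probability at least $1/3$ on some chain in the family.*

*Proof.* See Section 5.7. ∎

### 3.2. Optimal accuracy for an individual system

The filters in Theorem 3.1 depend on $b$, which is rarely known. Moreover, many systems are easier than the worst case. To address both points, define for $f\in\mathcal V$
$$
\mathcal E_N(f)=\min_{g_0,g_1,\ldots\in\mathbb R^n}\ \Big\|f-\sum_{t\ge0}g_t^TP^t\phi\Big\|^2+\frac1{\sqrt N}\sum_{t\ge0}|g_t|^2 . \tag{3.3}
$$
This is a squared approximation error in which all lag times may be used, with a penalty for amplifying noise. Solving the least squares problem gives
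$$
\mathcal E_N(f)=\langle f,(I+\sqrt N\,W)^{-1}f\rangle,\qquad W=\sum_{t\ge0}\sum_{i=1}^nP^t\phi_i\,\langle P^t\phi_i,\cdot\rangle .
$$
Let $\zeta_i\in\mathcal V$ be the solution of $(\lambda_k-P)\zeta_i=\phi_i-\langle\phi_i,\eta_k\rangle\eta_k$ that is orthogonal to $\eta_k$. Set
$$
e_N=\mathcal E_N(\eta_k),\qquad e_N^*=e_N^{1/2}\Big(e_N+\sum_{i=1}^n\mathcal E_N(\zeta_i)\Big)^{1/2}.
$$
Both numbers are determined by the correlation matrices $C(t)$.

**Theorem 3.3** (One estimator for all systems). *Run Algorithm 2.1 with $p_l=x^l$, $L=\lceil\log^2N\rceil$, and $\kappa=N^{-1/2}\log^3N$. For large $N$ and every $\delta$-regular system, with probability $1-O(1/\log N)$,*
$$
0\le\lambda_k-\hat\lambda_k\lesssim e_N\log^3N,\qquad
|\hat a_k-a_k|+\|\hat\gamma_k-\Pi_\Phi\eta_k\|\lesssim e_N^*\log^3N .
$$

*Proof.* See Section 5.5. ∎

**Theorem 3.4** (Matching lower bound). *Take any $\delta$-regular system. For large $N$, there are two $(\delta/3)$-regular Gaussian systems with the following properties.*

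1. *The first has the same correlation matrices as the given system.*
2. *The second is no harder: its quantities satisfy $\tilde e_N\lesssim e_N$ and $\tilde e_N^*\lesssim e_N^*$.*
3. *Every estimator of $\lambda_k$ has error $\gtrsim e_N/\sqrt{\log N}$ with probability at least $1/3$ on one of the two systems. Every estimator of the pair $(\lambda_k,a_k)$ has error $\gtrsim e_N^*/\sqrt{\log N}$ in the same sense.*

*Proof.* See Section 5.8. ∎

Thus, up to logarithmic factors, $e_N$ and $e_N^*$ are the best error guarantees that can be stated in terms of the correlation matrices. They can be bounded from spectral information alone.

**Corollary 3.5.**

1. *On $\mathcal C(\lambda,b,r,\delta)$, we have $e_N\lesssim N^{-\theta/2}$ and $e_N^*\lesssim N^{-\theta/2}\log N$, where $\theta=\theta(\lambda,b)$.*
2. *For a fixed regular system whose visible essential spectrum lies in $[0,b]$, with $0<b<\lambda_k$, both quantities are at most $N^{-\theta(\lambda_k,b)/2+o(1)}$.*
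3. *For a fixed regular system with $P$ compact, both quantities are $N^{-1/2+o(1)}$.*

*Proof.* See Section 5.5. ∎

The last statement says that, for compact transition operators, an imperfect basis costs nothing in the exponent. The quality of the basis can also be measured from the data. Indeed, by Theorem 3.3, $1-\hat a_k^T\hat C(0)^{-1}\hat a_k$ estimates $\|\eta_k-\Pi_\Phi\eta_k\|^2$ with error $\lesssim e_N^*\log^3N$.

### 3.3. Comparison with a single lag time

No schedule of lag times gives VAC eigenvalues comparable accuracy.

**Proposition 3.6.** *Fix a regular Gaussian system with $n=1$ and $k=2$ in which $\phi$ is not an eigenfunction. There is $c_0>0$ such that, for all sufficiently large $N$ and every lag $1\le t\le N/2$, the VAC estimate $(\hat C(t)/\hat C(0))^{1/t}$ lies within $c_0/\log N$ of $\lambda_2$ with probability at most $1/2$.*

*Proof.* See Section 5.9. ∎

The bias of VAC does carry information, however. Let $\lambda_2(t)\ge\lambda_3(t)\ge\cdots$ be the eigenvalues of $C(0)^{-1}C(t)$. The numbers $\sigma_j(t)=-\log\lambda_j(t)/(t\Delta)$ are the reciprocals of the idealized implied timescales [19]. Measure their drift by
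$$
D(t)=2t\Delta\sum_{j=2}^k\big(\sigma_j(t)-\sigma_j(2t)\big).
$$

**Proposition 3.7.** *In a regular system with $n\ge k-1$, let $\alpha_2,\dots,\alpha_k$ be the principal angles between $\operatorname{span}(\eta_2,\dots,\eta_k)$ and $\Phi$. Set $d^2=\sum_j\sin^2\alpha_j$, and assume $v=\prod_j\cos^2\alpha_j>0$. Set $\rho=(\lambda_{k+1}/\lambda_k)^t$, where $\lambda_{k+1}$ is the top of the remaining visible spectrum, or zero if there is none. Then*
$$
\Big(1-\frac{2\rho}v\Big)\log\frac1v\le D(t)\le\log\frac1v,\qquad d^2\le\log\frac1v\le\frac{d^2}v .
$$

*Proof.* See Section 5.9. ∎

Once $\rho\le v/4$, the drift lies between $d^2/2$ and $d^2/v$, where $d$ is the projection distance from the slow eigenfunctions to the basis. This gives a link of the kind requested in [1]. Related long-lag asymptotics appear in [1, 20].

## 4. Examples

The two examples below are analytic.

### 4.1. Varying the separation of timescales

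According to [1], the lag-dependent approximation error of a leading VAC eigenspace behaves like $e^{-(\sigma_*-\sigma)\tau}$, where $\sigma_*$ is the next relaxation rate. The estimation error behaves like $e^{\sigma\tau}/\sqrt N$. Balancing the two suggests the exponent $1-\sigma/\sigma_*$ in place of $\theta$.

Comparing the slit disk with the annulus $b<|z|<1$, the maximum principle gives
$$
\theta(\lambda,b)>1-\frac{\log\lambda}{\log b}=1-\frac\sigma{\sigma_*}. \tag{4.1}
$$
The table shows the trajectory length needed for accuracy $\varepsilon$ in the limit (3.2).

| $\sigma/\sigma_*$ | $0.1$ | $0.5$ | $0.9$ | $0.99$ |
|---|---|---|---|---|
| Single-lag balance | $\varepsilon^{-2.22}$ | $\varepsilon^{-4}$ | $\varepsilon^{-20}$ | $\varepsilon^{-200}$ |
| Minimax | $\varepsilon^{-2.14}$ | $\varepsilon^{-3}$ | $\varepsilon^{-7.0}$ | $\varepsilon^{-22}$ |

### 4.2. The Ornstein–Uhlenbeck process

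Consider $dX=-X\,dt+\sqrt2\,dB$ with a fixed basis of centered indicator functions, as in the first experiment of [1]. The visible eigenvalues are simple and satisfy $\lambda_j\le e^{-(j-1)\Delta}$. Take the filter
$$
f(x)=\prod_{2\le j\le m,\ j\ne k}\frac{x-\lambda_j}{\lambda_k-\lambda_j}.
$$
For some constant $K$, we have $\|f\|_2\le K^m$, and $|f|\le K^me^{-\Delta m(m-1)/2}$ at every visible eigenvalue other than $\lambda_k$. With $m$ a large multiple of $\sqrt{\log N}$, inequality (5.7) below gives
$$
e_N\le N^{-1/2}\exp\big(O(\sqrt{\log N})\big).
$$
This accuracy requires no refinement of the basis.

## 5. Mathematical derivations

This section proves the results of Section 3.

### 5.1. The underlying idea

A filter $p$ multiplies the spectral component at $x$ by $p(x)$, while the noise in $\hat C[p]$ has size $\|p\|_2/\sqrt N$. A good filter is therefore bounded on the unit circle, small on $[0,b]$, and as large as possible at $\lambda$.

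A single lag time corresponds to $p=x^t$. This filter is small on the whole disk $|z|\le b$, which is wasteful because reversibility confines the spectrum to the real line. Filters designed for the interval $[0,b]$ lead to the exponent $\theta$.

### 5.2. Estimation error as approximation error

Let $\psi_1,\dots,\psi_{nL}$ list the functions $p_l(P)\phi_i$, and set $\Psi g=\sum_ig_i\psi_i$. The matrices in Algorithm 2.1 estimate $H_0=\Psi^*\Psi$ and $H_1=\Psi^*P\Psi$. Define
$$
R(f)=\min_g\ \|f-\Psi g\|^2+\kappa|g|^2 .
$$
Both $\sqrt R$ and $\sqrt{\mathcal E_N}$ are norms on $\mathcal V$ dominated by $\|\cdot\|$.

**Lemma 5.1.** *Suppose the system is $\delta$-regular and*
$$
\max_{j=0,1}\|\hat H_j-H_j\|\le\frac{\lambda_k\kappa}3,\qquad\sum_{j=2}^kR(\eta_j)\le\frac\delta8. \tag{5.1}
$$
*Then $0\le\lambda_k-\hat\lambda_k\le\min\{\delta/2,\ 20R(\eta_k)/\delta^2\}$. For a suitable sign of $\eta_k$ and every $i$,*
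$$
\big|(\hat H_0g_k)_i-\langle\psi_i,\eta_k\rangle\big|\lesssim|\langle\psi_i,\eta_k\rangle|\,R(\eta_k)+\sqrt{R(\eta_k)\big(\kappa+R(\hat\zeta_i)\big)}, \tag{5.2}
$$
*where $\hat\zeta_i\in\mathcal V$ is orthogonal to $\eta_k$ and solves $(\hat\lambda_k-P)\hat\zeta_i=\psi_i-\langle\psi_i,\eta_k\rangle\eta_k$.*

*Proof.* Set $E_j=\hat H_j-H_j$ and $G=\kappa I+E_0$, so that $\frac23\kappa I\le G\le\frac43\kappa I$. On $\mathcal V\oplus\mathbb R^{nL}$, define
$$
A=P\oplus G^{-1/2}E_1G^{-1/2},\qquad Jg=(\Psi g,G^{1/2}g).
$$
Then $J^*J=\hat H_0+\kappa I$ and $J^*AJ=\hat H_1$. Hence the noisy algorithm is the *exact* Rayleigh–Ritz method for $A$ on the range of $J$.

The second block of $A$ has norm at most $\lambda_k/2\le\lambda_k-\delta$. Identifying $f$ with $(f,0)$, the leading eigenpairs of $A$ are thus $(\lambda_j,\eta_j)$ for $2\le j\le k$, and they remain isolated by $\delta$. The orthogonal projection $Q$ onto the range of $J$ satisfies
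$$
\|(I-Q)f\|^2\le2R(f),\qquad f\in\mathcal V. \tag{5.3}
$$

*Locating the eigenvalues.* Fix $j\le k$ and let $\Pi$ project onto $\operatorname{span}(\eta_2,\dots,\eta_j)$. By (5.1) and (5.3), $\|(I-Q)\Pi\|^2\le\delta/4$. If $\eta$ is a unit vector in this span and $u=Q\eta$, then
$$
\|\Pi u\|\ge\langle u,\eta\rangle=\|u\|^2\ge\sqrt{1-\delta/4}\,\|u\|>0 .
$$
Since $A\ge\lambda_jI-2(I-\Pi)$, the Rayleigh quotient of $u$ is at least $\lambda_j-\delta/2$. The min-max principle now gives $\lambda_j-\delta/2\le\hat\lambda_j\le\lambda_j$, and it also gives $\hat\lambda_{k+1}\le\lambda_k-\delta$. So every $\hat\lambda_j$ with $j\ne k$ is at distance at least $\delta/2$ from $\lambda_k$.

*The eigenvalue bound.* Let $u=Jg_k$, a unit vector. Choose the sign of $\eta_k$ so that $c=\langle u,\eta_k\rangle\ge0$, and set $s=\sqrt{1-c^2}$. As in Saad's bound [21], we use the identity
$$
(QAQ-\lambda_k)Q\eta_k=-QA(I-Q)\eta_k .
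$$
It shows that the part of $Q\eta_k$ orthogonal to $u$ has norm at most $(2/\delta)\|(I-Q)\eta_k\|$. Hence
$$
s^2\le(1+4/\delta^2)\,2R(\eta_k)\le10R(\eta_k)/\delta^2 .
$$
Finally, $\lambda_k-\hat\lambda_k=\langle u,(\lambda_k-A)u\rangle\le2s^2$.

*The overlap bound.* We use a duality argument of Aubin–Nitsche type. The residual $z=(\hat\lambda_k-A)u$ satisfies $Qz=0$ and $\|z\|\le\|(\lambda_k-A)u\|\le2s$. Therefore
$$
(\hat H_0g_k)_i=\langle\psi_i,u\rangle+(E_0g_k)_i=c\langle\psi_i,\eta_k\rangle+\langle(I-Q)\hat\zeta_i,z\rangle+(E_0g_k)_i .
$$
We have $1-c\le s^2$. Also $\frac23\kappa|g_k|^2\le|G^{1/2}g_k|^2\le s^2$, so $|E_0g_k|\le s\sqrt\kappa$. Together with (5.3), these estimates prove (5.2). ∎

### 5.3. The size of the noise

**Lemma 5.2.** *For a $\delta$-regular system, $N\ge4$, and a polynomial $p$ of degree at most $\sqrt N$,*
$$
\mathrm E\|\hat C[p]-C[p]\|\lesssim\|p\|_2/\sqrt N .
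$$

*Proof.* By polarization, it suffices to treat a scalar sequence $u_s=u(X_s)$, where $u=v^T\phi$ and $|v|=1$. Subtracting the sample mean changes each $\hat C(t)$ by products of two averages, each with $L^2$ norm $\lesssim N^{-1/2}$. The total effect has expectation $\lesssim\sum_t|p_t|/N\lesssim\|p\|_2/\sqrt N$.

Without this subtraction, the estimate is an unbiased quadratic form $\sum B_{ss'}u_su_{s'}$, with $B$ symmetric and $\|B\|_{\mathrm F}^2\le\|p\|_2^2/N$. Its variance is
$$
2\operatorname{tr}(B\Sigma B\Sigma)+\sum B_{s_1s_2}B_{s_3s_4}\operatorname{cum}(u_{s_1},u_{s_2},u_{s_3},u_{s_4}),
$$
where the covariance matrix $\Sigma$ has norm $\lesssim1$. This variance is $\lesssim\|B\|_{\mathrm F}^2$ provided the fourth cumulants are uniformly absolutely summable over three of their indices.

Order the times as $s_1\le\dots\le s_4$, and let $g$ be the largest gap between neighbors. We claim that the cumulant is $\lesssim(1-\delta)^{g/2}$ in absolute value.

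If $g$ is the middle gap, the cumulant equals $\operatorname{Cov}(u_{s_1}u_{s_2},u_{s_3}u_{s_4})$ minus two products of covariances across the gap. Each term is $O((1-\delta)^g)$ by the Markov property and the spectral gap.

If $g$ is the first gap, every pairing contains a covariance across the gap. By reversibility and Hölder's inequality, the fourth moment is at most $\|P^gu\|_{L^4}\|u\|_{L^4}^3$ in absolute value. Riesz–Thorin interpolation of $P^g-\mathrm E_\mu$ between $L^2$ and $L^\infty$ gives $\|P^gu\|_{L^4}\lesssim(1-\delta)^{g/2}$. The last gap is symmetric.

This proves the claim. With one time fixed, $O((g+1)^2)$ configurations have largest gap $g$, so the cumulants are summable. ∎

### 5.4. Extremal filters

The Schwarz–Christoffel integral $\mathcal I$ in (3.1) maps the upper half-plane onto a rectangle, of height $T$ say. It sends $[0,b]$ to the left side and $[b,1/b]$ to the bottom. Inversion in the unit circle exchanges $0$ with $\infty$ and $b$ with $1/b$. Hence the upper half-disk is mapped onto the left half of the rectangle.

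By reflection in the real axis, $w=\exp(\pi(\mathcal I-\mathcal I(1))/T)$ maps the disk slit along $[0,b]$ conformally onto an annulus $q<|w|<1$. It extends analytically across the unit circle, and
$$
w(x)=q^{\,1-\theta(x,b)},\qquad b<x<1. \tag{5.4}
$$

On the two sides of the slit, $w$ takes conjugate values $qe^{\pm i\vartheta}$. The functions
$$
F_j=w^j+(q^2/w)^j,\qquad j\ge0,
$$
are therefore continuous across the slit, and hence analytic in the disk. They are real on the real axis and satisfy
$$
|F_j|\le2\ \text{ in the disk},\qquad F_j=2q^j\cos j\vartheta\ \text{ on }[0,b],\qquad F_j\ge w^j\ \text{ on }(b,1). \tag{5.5}
$$

Let $\omega$ be the probability measure on $[0,b]$ under which $\vartheta$ is uniform on $[0,\pi]$. The $F_j$ are orthogonal in $L^2(\omega)$, with squared norms $4$ for $j=0$ and $2q^{2j}$ for $j\ge1$.

Every polynomial $f$ has a Laurent expansion in $w$ that is even in $\vartheta$ on the inner circle. Computing its coefficients on the outer circle, where $|w'|$ is bounded, gives
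$$
f=\sum_{j\ge0}c_jF_j,\qquad|c_j|\lesssim\|f\|_2. \tag{5.6}
$$
The series converges in $L^2(\omega)$ and pointwise on $(b,1)$.

### 5.5. Upper bounds

*Proof of Theorem 3.1, part 1.* Take $\kappa=K/\sqrt N$ for a large constant $K$, and choose $m$ with $q^m\le\sqrt\kappa<q^{m-1}$. Let $F$ be the Taylor polynomial of $F_m$ of degree $\lceil\log^2N\rceil$. Use the filters
$$
p_l=x^lF,\qquad0\le l<r .
$$

By M. Riesz's theorem, Fourier partial sums are uniformly bounded operators on $L^4$ of the circle, so $\|F^2\|_2\lesssim1$. We apply Lemma 5.2 and Markov's inequality. If $K$ is large enough, then with probability at least $0.99$ the first condition in (5.1) holds and $\|\hat C(0)-C(0)\|\le\kappa$.

For large $N$, we have $|F-F_m|\le1/N$ on $[0,1-\delta]$. Thus (5.4) and (5.5) give
$$
|F|\lesssim\sqrt\kappa\ \text{ on }[0,b],\qquad F\gtrsim\kappa^{(1-\theta)/2}\ \text{ on }[\lambda,1-\delta].
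$$
For $j\le k$, let $\ell_j(x)=\prod_y(x-y)$, where $y$ runs over the visible spectral points in $(b,1)$ other than $\lambda_j$. Then $\deg\ell_j<r$ and $|\ell_j(\lambda_j)|\ge\delta^r$. The function
$$
\frac{\ell_j(P)F(P)\,a_j^T\phi}{\ell_j(\lambda_j)F(\lambda_j)\,|a_j|^2}
$$
has the form $\Psi g$ with $|g|\lesssim1/F(\lambda_j)$. It differs from $\eta_j$ only in the spectral range $[0,b]$, by a function of norm $\lesssim\sqrt\kappa/F(\lambda_j)$. Hence
$$
R(\eta_j)\lesssim\kappa/F(\lambda_j)^2\lesssim\kappa^\theta .
$$
Lemma 5.1 now proves the eigenvalue bound.

For the eigenfunction, apply (5.2) to $\psi_i=F(P)\phi_i$, $i\le n$. Define the polynomials
$$
\tilde p(x)=\frac{1-\ell_k(x)/\ell_k(\hat\lambda_k)}{\hat\lambda_k-x},\qquad p=\tilde p-\tilde p(\lambda_k)\frac{\ell_k}{\ell_k(\lambda_k)} .
$$
Since $|\ell_k(\hat\lambda_k)|\ge(\delta/2)^r$, the polynomial $p$ has bounded coefficients, and its degree is less than $r$. It vanishes at $\lambda_k$ and equals $1/(\hat\lambda_k-y)$ at the other visible points $y>b$. Therefore $\|\hat\zeta_i-p(P)\psi_i\|\lesssim\sqrt\kappa$, which gives $R(\hat\zeta_i)\lesssim\kappa$.

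Dividing (5.2) by $F(\lambda_k)$ yields
$$
|\hat a_k/F(\lambda_k)-a_k|\lesssim\kappa^\theta+\kappa^{\theta/2}\sqrt\kappa/F(\lambda_k)\lesssim\kappa^\theta .
$$
Hence $\|\hat\gamma_k/F(\lambda_k)-\Pi_\Phi\eta_k\|\lesssim\kappa^\theta$. Since $\|\Pi_\Phi\eta_k\|\gtrsim1$, the angle bound follows. ∎

The remaining upper bounds use a simple consequence of (3.3). If $j\le k$ and a filter satisfies $f(\lambda_j)=1$, the choice $g_t=f_ta_j/|a_j|^2$ shows that
$$
\mathcal E_N(\eta_j)\lesssim\sup_{x\ne\lambda_j}|f(x)|^2+\|f\|_2^2/\sqrt N, \tag{5.7}
$$
where $x$ ranges over the visible spectrum. In particular, take
$$
f=(x/\lambda_j)^m\prod_{2\le i<j}\frac{x-\lambda_i}{\lambda_j-\lambda_i}.
$$
The right side of (5.7) is then $\lesssim(1-\delta)^{2m}+(2\delta)^{-2m}/\sqrt N$. Choosing $m$ to be a small multiple of $\log N$ gives
$$
\mathcal E_N(\eta_j)\lesssim N^{-c_1},\qquad 2\le j\le k, \tag{5.8}
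$$
with $c_1>0$ depending only on $\delta$. In the other direction, $\|W\|\lesssim1$ implies $e_N\gtrsim N^{-1/2}$.

*Proof of Theorem 3.3.* The matrices $\hat H_j-H_j$ are block Hankel. Summing over their antidiagonals and using Lemma 5.2 gives $\mathrm E\|\hat H_j-H_j\|\lesssim L/\sqrt N$. The first condition in (5.1) therefore fails with probability $O(1/\log N)$.

For large $N$, the terms with $t\ge L$ in (3.3) satisfy
$$
\Big\|\sum_{t\ge L}g_t^TP^t\phi\Big\|^2\le\kappa\sum_t|g_t|^2 .
$$
Dropping them shows that $R(f)\le3\,\mathcal E_N(f)\log^3N$ for all $f\in\mathcal V$. By (5.8), the second condition in (5.1) holds, and Lemma 5.1 gives the eigenvalue bound.

Now apply (5.2) to $\psi_i=\phi_i$, $i\le n$. The resolvent identity gives $\|\hat\zeta_i-\zeta_i\|\lesssim R(\eta_k)$, so $R(\hat\zeta_i)\lesssim R(\zeta_i)+R(\eta_k)^2$. Also $\kappa\lesssim e_N\log^3N$. Hence $|\hat a_k-a_k|\lesssim e_N^*\log^3N$. The bound for $\hat\gamma_k$ follows because $\|\hat C(0)-C(0)\|\le\kappa$. ∎

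*Proof of Corollary 3.5.* Choose $m$ with $q^m\asymp N^{-1/4}$, and let $f$ be $\ell_kF_m$ normalized so that $f(\lambda_k)=1$. By (5.4) and (5.5),
$$
\sup_{[0,b]}|f|^2+\|f\|_2^2/\sqrt N\lesssim N^{-\theta/2},\qquad|f'(\lambda_k)|\lesssim m\lesssim\log N .
$$
Inequality (5.7) then bounds $e_N$.

To bound $\mathcal E_N(\zeta_i)$, use the filter
$$
h(x)=\frac{1-f(x)}{\lambda_k-x}-f'(\lambda_k)f(x).
$$
It vanishes at $\lambda_k$ and equals $1/(\lambda_k-x)$ at the other visible points above $b$. Thus
$$
\|\zeta_i-h(P)\phi_i\|\lesssim\log N\cdot\sup_{[0,b]}|f|,\qquad\|h\|_2\lesssim1+\|f\|_2\log N .
$$
This gives $\mathcal E_N(\zeta_i)\lesssim N^{-\theta/2}\log^2N$ and proves part 1.

For part 2, every $b'\in(b,\lambda_k)$ has only finitely many visible spectral points above it. Apply part 1 and let $b'\downarrow b$. For part 3, let $b\downarrow0$, and use (4.1) together with $e_N^*\ge e_N\gtrsim N^{-1/2}$. ∎

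### 5.6. The minimax lower bound

All our lower bounds use Le Cam's two-point principle [22]. Suppose two data distributions are within $1/3$ in total variation, and their parameters are at distance $2d$. Then every estimator has error at least $d$ with probability at least $1/3$ under one of them.

**Lemma 5.3.** *Consider two Gaussian systems with correlations $C$ and $\tilde C$, the first being $\delta$-regular. If $N\sum_{t\ge0}\|\tilde C(t)-C(t)\|_{\mathrm F}^2$ is smaller than a positive constant depending on $\delta$, their data distributions are within $1/3$ in total variation.*

*Proof.* Let $\Sigma,\tilde\Sigma$ be the covariance matrices of the data. Write $C(t)=\int x^t\,d\nu$. The spectral density of the first system is
$$
\int\frac{1-x^2}{|1-xe^{i\vartheta}|^2}\,d\nu(x)\ge\frac\delta2C(0),
$$
so $\Sigma\ge\delta^2I/2$. Also
$$
\|\tilde\Sigma-\Sigma\|_{\mathrm F}^2\le2N\sum_{t\ge0}\|\tilde C(t)-C(t)\|_{\mathrm F}^2 .
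$$
The eigenvalues $x_i$ of $\Sigma^{-1/2}(\tilde\Sigma-\Sigma)\Sigma^{-1/2}$ therefore have a small sum of squares. The Kullback–Leibler divergence is $\frac12\sum(x_i-\log(1+x_i))\le\frac12\sum x_i^2$. Pinsker's inequality finishes the proof. ∎

The next lemma shows that a change of size $\varepsilon^\theta$ at $\lambda$ can be hidden, up to error $\varepsilon$, by adjusting the fast spectrum.

**Lemma 5.4.** *Fix $0<b<\lambda<1$. For small $\varepsilon>0$, there are numbers $h\asymp\varepsilon^{\theta(\lambda,b)}$, $\lambda'$ with $\lambda'-\lambda\asymp h$, and $\alpha\in[\frac23,1]$ with the following property. For each of the signed measures*
$$
\xi=h\delta_\lambda\qquad\text{and}\qquad\xi=\alpha\delta_{\lambda'}-\delta_\lambda,
$$
*there is a function $\chi$ on $[0,b]$ with $|\chi|\le\frac12$ such that $\xi-\chi\omega$ has total mass zero and*
$$
\sum_{t\ge0}\Big(\int x^t\,d(\xi-\chi\omega)\Big)^2\le\varepsilon^2 .
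$$

*Proof.* Write $w=w(\lambda)$ and choose $m$ with $q^m\le\varepsilon<q^{m-1}$. For a small constant $c_0$, define
$$
h=c_0(q/w)^m,\qquad w(\lambda')=we^h,\qquad\alpha=e^{-mh}.
$$
By (5.4), these numbers have the stated sizes.

Set $\xi_j=\int F_j\,d\xi$. For the first measure, $|\xi_j|\le2hw^j$. For the second,
$$
\xi_j=w^j(e^{(j-m)h}-1)+(q^2/w)^j(e^{-(j+m)h}-1),
$$
so that
$$
|\xi_j|\le h\,|j-m|\,w^je^{(j-m)_+h}+h\,(j+m)(q^2/w)^j .
$$
Since $q<w<1$, in both cases and for small $\varepsilon$ we obtain
$$
\sum_{j\le m}|\xi_j|q^{-j}\lesssim h(w/q)^m=c_0,\qquad\sum_{j>m}|\xi_j|\lesssim hw^m\le c_0\varepsilon .
$$

Define $\chi=\sum_{j\le m}\xi_jF_j/\|F_j\|_{L^2(\omega)}^2$. The first estimate gives $|\chi|\le\frac12$ when $c_0$ is small. For a polynomial $f$, expansion (5.6) and orthogonality give
$$
\int f\,d(\xi-\chi\omega)=\sum_{j>m}c_j\xi_j .
$$
This vanishes for $f=1$. By the second estimate, its absolute value is at most $\varepsilon\|f\|_2$ when $c_0$ is small. Duality in $\ell^2$ proves the claim. ∎

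*Proof of Theorem 3.1, part 2.* Fix $\lambda_2>\dots>\lambda_{k-1}$ in $(\lambda,1)$. With $\mathbf e_i$ denoting the coordinate vectors, set
$$
\nu=\Big(\delta_\lambda+\sum_{j=2}^{k-1}\delta_{\lambda_j}\Big)\mathbf e_1\mathbf e_1^T+\omega I .
$$
Apply Lemma 5.4 with $\varepsilon$ a small multiple of $N^{-1/2}$.

For the eigenvalue, take $\xi=\alpha\delta_{\lambda'}-\delta_\lambda$ and
$$
\tilde\nu=\nu+(\xi-\chi\omega)\,\mathbf e_1\mathbf e_1^T .
$$
This moves $\lambda_k$ from $\lambda$ to $\lambda'$.

For the eigenfunction, take $\xi=h\delta_\lambda$ and
$$
\tilde\nu=\nu+(\xi-\chi\omega)(\mathbf e_1\mathbf e_2^T+\mathbf e_2\mathbf e_1^T+h\,\mathbf e_2\mathbf e_2^T).
$$
This changes $a_k$ from $\mathbf e_1$ to $\mathbf e_1+h\mathbf e_2$. Since $C(0)$ is unchanged, $\Pi_\Phi\eta_k$ rotates by an angle $\asymp h$.

In both cases, $\tilde\nu$ is positive semidefinite because $|\chi|\le\frac12$. For small $\delta$, the Gaussian systems of $\nu$ and $\tilde\nu$ belong to $\mathcal C$. Since $h\asymp N^{-\theta/2}$, Lemma 5.3 and the two-point principle finish the proof. ∎

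### 5.7. Fully observed finite chains

For non-Gaussian data, matching the correlations is not enough, because higher moments might reveal the eigenvalue. We therefore use chains whose observed process is a renewal process. The entire law of such a process is determined by its mean and correlations.

*Proof of Theorem 3.2.*

*Step 1: spectral measures.* By continuity of (3.1), there is $\rho\in(\lambda,1)$ with $\theta''=\theta(\lambda/\rho,b/\rho)<\theta'$. Apply Lemma 5.4 to $(\lambda/\rho,b/\rho)$ with the second choice of $\xi$. Take the measures $\frac12(\delta_{\lambda/\rho}+\omega)$ and $\frac12(\delta_{\lambda/\rho}+\omega+\xi-\chi\omega)$, and push them forward under $x\mapsto\rho x$. Then round all points of $[0,b]$ up to a fine grid in $(0,b]$.

We obtain probability measures $\nu_0,\nu_1$ with the same finite number of atoms. Each has one atom above $b$, of mass at least $\frac13$. These atoms lie at $\lambda$ and $\lambda'$, where $\lambda'-\lambda\asymp\varepsilon^{\theta''}$. For a fine enough grid, dominated convergence gives
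$$
\sum_{t\ge0}\rho^{-2t}\Big(\int x^t\,d(\nu_1-\nu_0)\Big)^2\le\varepsilon^2. \tag{5.9}
$$

Set
$$
\bar\nu_i=\pi_0\delta_1+(1-\pi_0)\nu_i,\qquad V_i(y)=\int\frac{d\bar\nu_i(x)}{y-x},
$$
where $\pi_0\in(0,1)$ is chosen so that $V_0(\rho)=0$. Then $\pi_0/(1-\pi_0)$ lies between $1-\rho$ and $(1-\rho)/(\rho-\lambda)$. In particular, $\pi_0$ stays away from $0$ and $1$ as $\varepsilon\to0$. Constants in this proof may depend on $\rho$.

*Step 2: realization by chains.* Let $\bar\nu_i$ have masses $m_l$ at the points $e^{-s_l\Delta}$, and set $G(z)=\sum_lm_l/(z+s_l)$. The zeros $-d_j$ of $G$ interlace its poles, and $G'(-d_j)<0$. Since $1/G(0)=0$ and $G(z)\sim1/z$ at infinity, partial fractions give
$$
\frac1{G(z)}=z+\sum_jc_j-\sum_j\frac{c_jd_j}{z+d_j},\qquad c_j,d_j>0 .
$$
Consider the star-shaped chain that jumps from a center to leaf $j$ at rate $c_j$ and returns at rate $d_j$. It is reversible, and by the Schur complement formula its resolvent at the center is $G$. Counting states shows that its eigenvalues at time $\Delta$ are exactly the atoms of $\bar\nu_i$.

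The center has stationary probability $\pi_0$. Starting there, the probability of being at the center after $t$ steps is $u_i(t)=\int x^t\,d\bar\nu_i$. The centered indicator of the center has correlations $\pi_0(1-\pi_0)\int x^t\,d\nu_i$. Hence properties 1 and 2 hold with $\delta$ independent of $\varepsilon$.

*Step 3: visits to the center.* The observation times at which the chain is at the center form a stationary renewal process. Its gap distribution $f_i$ satisfies
$$
\sum_{t\ge1}f_i(t)z^t=1-\frac1{U_i(z)},\qquad U_i(z)=\sum_{t\ge0}u_i(t)z^t=z^{-1}V_i(1/z).
$$
Let $y_j\in(0,1)$ be the zeros of $V_i$, and let $\beta_j=-1/V_i'(y_j)>0$. The partial fraction expansion of $1/V_i$ gives
$$
f_i(1)=u_i(1),\qquad f_i(t)=\sum_j\beta_jy_j^{t-2}\quad(t\ge2).
$$
In particular, $\sum_j\beta_j\le1$.

For $i=0$, the largest zero is $\rho$, and its weight is at least $\min(1-\rho,\rho-\lambda)^2$. Since also $f_0(1)\ge\pi_0$, we have $f_0(t)\asymp\rho^t$.

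For $i=1$, note that $V_0'\le-1$ on $(\lambda,1)$, so $V_0(\rho^{3/4})\le\rho-\rho^{3/4}<0$. By (5.9), $|V_1-V_0|\lesssim\varepsilon$ at $\rho^{3/4}$. For small $\varepsilon$, the largest zero of $V_1$ is therefore below $\rho^{3/4}$, and $f_1(t)\lesssim\rho^{3t/4}$.

It follows that $|1/U_i|\lesssim1$ on the circle $|z|=\rho^{-1/2}$. Apply Parseval's identity on this circle to $1/U_0-1/U_1=(U_1-U_0)/(U_0U_1)$. The result is
$$
\sum_t\frac{(f_1(t)-f_0(t))^2}{f_0(t)}\asymp\sum_t\rho^{-t}(f_1(t)-f_0(t))^2\lesssim\sum_t\rho^{-t}(u_1(t)-u_0(t))^2\le\varepsilon^2 .
$$
The left side bounds the Kullback–Leibler divergence for one gap.

The first visit occurs at time $s$ with probability $\pi_0\sum_{t>s}f_i(t)$. These two laws differ in total variation by at most $\sum_tt\,|f_1(t)-f_0(t)|\lesssim\varepsilon$. The visits before time $N$ are a function of the first visit and $N$ independent gaps. By Pinsker's inequality, their laws differ by $O(\varepsilon\sqrt N)$. We take $\varepsilon$ to be a small multiple of $N^{-1/2}$, so that this distance is at most $1/4$.

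*Step 4: the other states.* Replace each leaf $j$ by $M$ copies. The center jumps to each copy at rate $c_j/M$, and each copy returns at rate $d_j$. Each copy also jumps to every other copy of the same leaf at rate $1$. The law of the visits to the center is unchanged. The only new eigenvalues are $e^{-(d_j+M)\Delta}$, which are at most $b$ for large $M$.

Relabel the noncentral states by a uniformly random permutation. The probability that some noncentral state is observed twice is at most $N^2(M^{-1}+e^{-M\Delta})$. When no such repeat occurs, the trajectory consists of the visits to the center, with distinct uniformly random labels at all other times. For large $M$, the two mixture distributions of full trajectories are thus within $1/3$ in total variation.

Take the family of all relabelings of the two chains, and apply the two-point principle to the mixtures. Since $\lambda'-\lambda\asymp N^{-\theta''/2}$ exceeds $2N^{-\theta'/2}$ for large $N$, property 3 follows. ∎

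### 5.8. The lower bound for an individual system

Here we perturb $P$ by a rank-one operator, in a direction that the correlations barely detect.

*Proof of Theorem 3.4.* Write $\lambda,\eta,a$ for $\lambda_k,\eta_k,a_k$.

*Step 1: construction.* For a small constant $c_0$, set
$$
\kappa=c_0(N\log N)^{-1/2},\qquad S=(I+W/\kappa)^{-1}.
$$
Then, for every $f\in\mathcal V$,
$$
\mathcal E_N(f)/\sqrt{\log N}\lesssim\langle f,Sf\rangle\le\mathcal E_N(f).
$$
Let $i$ maximize $\mathcal E_N(\zeta_i)$. Choose a unit vector $e$ that makes an angle of at most $\pi/4$ with each of the lines spanned by $S^{1/2}\eta$ and $S^{1/2}\zeta_i$. If $\zeta_i=0$, ignore the second line. The vector $\beta=S^{1/2}e$ satisfies $\|\beta\|\le1$ and
$$
\langle\beta,W\beta\rangle\le\kappa,\qquad\langle\beta,f\rangle^2\le\mathcal E_N(f)\quad\text{for all }f\in\mathcal V, \tag{5.10}
$$
$$
\langle\beta,f\rangle^2\gtrsim\mathcal E_N(f)/\sqrt{\log N}\quad\text{for }f=\eta\text{ and }f=\zeta_i. \tag{5.11}
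$$
Our two Gaussian systems are built on $\mathcal V$ from the vectors $\phi_1,\dots,\phi_n$ and the operators
$$
P\qquad\text{and}\qquad\tilde P=P+h\beta\langle\beta,\cdot\rangle,\qquad h=\delta/8 .
$$

*Step 2: the data distributions are close.* Let $y_t=\langle\beta,P^t\phi\rangle\in\mathbb R^n$ and $y(z)=\sum_ty_tz^t$. By (5.10), $\sum_t|y_t|^2\le\kappa$. Also $|y_t|\lesssim(1-\delta)^t$. Splitting the sum at a large multiple of $\log N$ gives $\sum_t|y_t|\lesssim\sqrt{\kappa\log N}$.

The Sherman–Morrison formula gives
$$
\sum_{t\ge0}(\tilde C(t)-C(t))z^t=\frac{hz\,y(z)y(z)^T}{1-hz\langle\beta,(I-zP)^{-1}\beta\rangle}.
$$
On the unit circle, the denominator has modulus at least $7/8$. By Parseval's identity,
$$
\sum_t\|\tilde C(t)-C(t)\|_{\mathrm F}^2\lesssim\kappa^2\log N=c_0^2/N .
$$
For small $c_0$, Lemma 5.3 applies.

*Step 3: the parameters are separated.* By the min-max principle, each leading eigenvalue increases by at most $h$. Let $\tilde\lambda$ be the perturbed $k$th eigenvalue. Write its unit eigenvector as $\tilde\eta=c\eta+v$, with $c\ge0$ and $v\perp\eta$. Set $u=\langle\beta,\eta\rangle$ and $\tilde u=\langle\beta,\tilde\eta\rangle$. The eigenvalue equation becomes
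$$
(\tilde\lambda-\lambda)c=hu\tilde u,\qquad(\tilde\lambda-P)v=h\tilde u\,(\beta-u\eta). \tag{5.12}
$$
The second equation gives $\|v\|\le|\tilde u|/4$. Hence $c^2\ge15/16$ and $|\tilde u-cu|\le|\tilde u|/4$. It follows that
$$
|\tilde u|\asymp|u|,\qquad\tilde\lambda-\lambda\asymp u^2,\qquad\|\tilde\eta-\eta\|\lesssim|u|,\qquad1-c\lesssim u^2. \tag{5.13}
$$

The same argument applies to each $\eta_j$, $j\le k$. By (5.8) and (5.10), all the overlap vectors change by $o(1)$. Gaussian vectors satisfy $\mathrm E|Y_0|^4\le3(\mathrm E|Y_0|^2)^2$, so both systems are $(\delta/3)$-regular.

By (5.11) and (5.13), $\tilde\lambda-\lambda\gtrsim e_N/\sqrt{\log N}$. Next, (5.12) and the resolvent identity give
$$
\langle\tilde\eta-\eta,\phi_i\rangle=(c-1)\langle\eta,\phi_i\rangle+\langle v,\phi_i\rangle=h\tilde u\langle\beta,\zeta_i\rangle+O(u^2).
$$
Consequently,
$$
|\tilde a-a|+(\tilde\lambda-\lambda)\gtrsim|u|\,|\langle\beta,\zeta_i\rangle|+u^2\gtrsim e_N^*/\sqrt{\log N}.
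$$
The sign ambiguity is harmless because $|\tilde a+a|\ge\delta$. The two-point principle proves property 3.

*Step 4: the second system is no harder.* For any square-summable sequence $(g_t)$,
$$
\sum_tg_t^T(\tilde P^t-P^t)\phi=h\sum_{l\ge0}\tilde P^l\beta\sum_{j\ge0}y_j^Tg_{l+j+1}.
$$
The squared norm of this function is $\lesssim\kappa\sum_t|g_t|^2$. By (3.3), $\tilde{\mathcal E}_N(f)\lesssim\mathcal E_N(f)$ for every $f$. Since $\|\tilde\eta-\eta\|^2\lesssim e_N$, we get $\tilde e_N\lesssim e_N$.

Finally, for each $l\le n$,
$$
(\tilde\lambda-\tilde P)(\tilde\zeta_l-\zeta_l)=\langle\phi_l,\eta\rangle\eta-\langle\phi_l,\tilde\eta\rangle\tilde\eta-(\tilde\lambda-\lambda)\zeta_l+h\langle\beta,\zeta_l\rangle\beta,
$$
and $\langle\tilde\eta,\tilde\zeta_l-\zeta_l\rangle=\langle\eta-\tilde\eta,\zeta_l\rangle$. By (5.10) and (5.13), $\|\tilde\zeta_l-\zeta_l\|^2\lesssim e_N+\mathcal E_N(\zeta_l)$. This proves $\tilde e_N^*\lesssim e_N^*$. ∎

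### 5.9. A single lag time

*Proof of Proposition 3.6.* Constants here may depend on the system. Write $\lambda=\lambda_2$ and $Z=\hat C(t)-\lambda^t\hat C(0)$. Since $\phi$ is not an eigenfunction,
$$
C(t)/\lambda^t\le C(1)/\lambda<C(0).
$$
Also $\mathrm EZ=C(t)-\lambda^tC(0)+O(1/N)$.

The variable $Z$ is a quadratic form in the data. Before the sample mean is subtracted, its matrix has Frobenius norm $\gtrsim N^{-1/2}$ and operator norm $O(1/N)$. Subtracting the mean changes the Frobenius norm by $O(1/N)$. The data covariance is bounded below, as in Lemma 5.3, so $\operatorname{Var}Z\gtrsim1/N$. Hence
$$
(\mathrm EZ^2)^{1/2}\gtrsim\lambda^t+N^{-1/2}.
$$

Suppose the VAC estimate lies within $c_0/\log N$ of $\lambda$, where $c_0\le1$. Then
$$
|Z|\le\hat C(0)\big((\lambda+c_0/\log N)^t-\lambda^t\big)\lesssim\hat C(0)\,(c_0\lambda^t+1/N).
$$
The last inequality follows by treating $t\le2\log N/\log(1/\lambda)$ and larger $t$ separately.

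The Carbery–Wright inequality [23] states that a quadratic polynomial in Gaussian variables satisfies $\Pr(|Z|\le\varepsilon(\mathrm EZ^2)^{1/2})\le K\sqrt\varepsilon$, with $K$ universal. Since $\hat C(0)\to C(0)$ in probability, the event in question has probability $O(\sqrt{c_0})+o(1)$, uniformly in $t$. A small $c_0$ finishes the proof. ∎

*Proof of Proposition 3.7.* On the exterior power $\bigwedge^{k-1}\mathcal V$, let
$$
B_t=\frac{\bigwedge^{k-1}P^t}{(\lambda_2\cdots\lambda_k)^t},
$$
and let $\Pi$ project onto $\eta_2\wedge\dots\wedge\eta_k$. The spectral theorem gives
$$
\Pi\le B_{2t}\le B_t\le\rho I+(1-\rho)\Pi .
$$
Compress these operators to $\bigwedge^{k-1}\Phi$. The top eigenvalue of the compression of $\Pi$ is $v$. That of $B_t$ is $m(t)=\prod_{j=2}^k\lambda_j(t)/\lambda_j^t$. Therefore
$$
v\le m(2t)\le m(t)\le v+\rho(1-v).
$$
Since $D(t)=\log m(2t)-2\log m(t)$, we obtain
$$
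\log\frac1v-2\log\Big(1+\frac{\rho(1-v)}v\Big)\le D(t)\le\log\frac1v .
$$
The first claim follows from $\log(1+x)\le x$ and $1-v\le\log(1/v)$. The second follows by summing $x\le-\log(1-x)\le x/(1-x)$ over $x=\sin^2\alpha_j$. ∎

## 6. Conclusions

We have determined how accurately the slow spectrum of a reversible Markov process can be estimated from one trajectory and a fixed basis. The worst-case error is $N^{-\theta/2}$, with $\theta$ given by (3.1). For an individual correlation function, the optimal eigenvalue error is $\langle\eta_k,(I+\sqrt N\,W)^{-1}\eta_k\rangle$, up to logarithmic factors.

These results separate two effects in the lag time conflict described in [1]. One comes from using a single lag time, and a regularized eigenvalue problem over many lag times removes it. The other is a real loss of information, because the fast spectrum can imitate a change in a slow mode. The second effect lowers the convergence exponent for a fixed system only when there is nonzero essential spectrum.

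The analysis has limits. The basis size and the spectral gaps are fixed, and we have not optimized the constants. The ridge parameter in Theorem 3.3 is an asymptotic choice that we have not tested numerically. The individual lower bound concerns the Gaussian system with the given correlations, so a particular non-Gaussian system may be easier. Smoothness on a known state space may also permit faster rates. Finally, Lemma 5.1 is deterministic, so it can be applied to short trajectories or enhanced sampling whenever the matrix errors can be bounded.
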